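# Unbounded cooperative enhancement of single-photon emission in a half-wavelength emitter chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of quantum emitters can shape the light of one incoherently pumped member while keeping it antibunched. A recent topological design raises the intensity by about 30% and narrows the line by about 20%. We show that both enhancements can grow without bound in free space. Our chain has $N$ equal dipoles, static detunings and half-wavelength spacing, with one pumped defect. When its two axial beams are superposed, $g^{(2)}(0)$ vanishes exactly at every pump rate. Under weak pumping, the intensity gain is at least of order $N$ and the linewidth is of order $1/N$. A second geometry needs no interferometer: throughout a cone that receives a fixed fraction of all photons, the gain is at least of order $N$, the linewidth is $O(N^{-1/2})$, and $g^{(2)}(0)=O(N^{-1/4})$. All bounds are derived for the full many-body master equation.

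## I. Introduction

A single two-level system emits one photon at a time, but its dipole pattern and natural linewidth are fixed. Neighboring emitters can change both through collective coupling to the vacuum field [1,2]. They also allow several excitations to be stored at once, which tends to destroy antibunching.

Sturm, Burghardt, Hecht and Pálffy [3] recently addressed this conflict with a Su-Schrieffer-Heeger (SSH) chain pumped incoherently at one edge. Their simulations of six emitters show $g^{(2)}(0)\approx0$, intensity gains up to about 30%, and line narrowing of about 20%.

Related schemes use other resources or reach other regimes. Coherently driven chains with spacings far below the wavelength give an order-of-magnitude directional enhancement at $g^{(2)}(0)\approx10^{-2}$ [4], and Rydberg blockade gives directional single photons [5]. Partially pumped chains emit narrow, directional, laser-like light [6]. One pumped atom that shares a single decay channel with many others can emit antibunched light, with an intensity that does not grow with the atom number [7].

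Here we keep the free-space master equation and the single incoherent pump of Ref. [3], and change the arrangement of the emitters. Our chain has exactly one long-lived mode. This mode radiates along the axis and cannot hold two excitations for long. We prove that the intensity gain diverges and the linewidth vanishes with growing $N$, while $g^{(2)}(0)$ is zero or tends to zero. To our knowledge, this combination has not been established for an incoherently pumped free-space array.

Three ingredients come from earlier work. Makarov and Yudson [8] showed how detunings make the darkest state of an array an eigenstate. Suresh and Robicheaux [9] found that a coherently driven subradiant mode is antibunched when detected in that same mode. Our emitter positions are the shifted integers studied by Levinson and Kadec in nonharmonic Fourier analysis [10].

## II. Model

We place $N=2K+1$ two-level emitters on the $x$ axis. Rates are in units of the single-emitter decay rate $\Gamma_0$, and lengths are in units of $\lambda_0/2$. The positions are

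$$
x_0=0,\qquad x_{\pm r}=\pm\xi_r,\qquad \xi_r=r-\delta\quad(r=1,\dots,K),
$$

with $\delta=1/2$ or $\delta=3/8$. Only emitter $0$ is pumped, at rate $R>0$. In the frame rotating at the transition frequency $\omega_0$,

$$
\dot\varrho=-i\Big[\sum_{jl}\Omega_{jl}\sigma_j^\dagger\sigma_l,\varrho\Big]+\sum_{jl}\Gamma_{jl}\Big(\sigma_l\varrho\sigma_j^\dagger-\tfrac12\{\sigma_j^\dagger\sigma_l,\varrho\}\Big)+R\Big(\sigma_0^\dagger\varrho\sigma_0-\tfrac12\{\sigma_0\sigma_0^\dagger,\varrho\}\Big).\tag{1}
$$

Here $\Gamma_{jj}=1$, and $\Omega_{jj}=\Delta_j$ is a static detuning. We write $h=\Omega-i\Gamma/2$, $n_j=\sigma_j^\dagger\sigma_j$ and $\mathcal N=\sum_jn_j$.

All dipoles are equal and make the magic angle $\arccos(1/\sqrt3)$ with the axis. The near-field terms of the vacuum Green's tensor [2] then cancel exactly, and the coupling at distance $d$ is $-e^{i\pi d}/(2\pi d)$. After absorbing a sign $(-1)^j$ into $\sigma_j$, the off-diagonal elements are

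$$
h_{jl}=-\frac1{2\pi}\times
\begin{cases}
1/|r-s| & \text{sites } r,s \text{ on the same side},\\
e^{-2\pi i\delta}/(\xi_r+\xi_s) & \text{sites } r,s \text{ on opposite sides},\\
e^{-i\pi\delta}/\xi_r & \text{sites } 0 \text{ and } \pm r.
\end{cases}\tag{2}
$$

Let $u$ be the cosine of the angle between the detector and the axis. Up to the single-dipole pattern, the far field is

$$
E(u)=\sum_j(-1)^je^{-i\pi x_ju}\sigma_j .
$$

The intensity is $I(u)=\langle E^\dagger E\rangle$, and $g^{(2)}(0)=\langle E^{\dagger2}E^2\rangle/I^2$. As in Ref. [3], the gain is $I/I_0$, where $I_0=R/(1+R)$ refers to one isolated emitter with the same pump.

The linewidth $\Delta\omega$ is the width of the smallest window centered on $\omega_0$ that contains half of the intensity. For a Lorentzian at $\omega_0$, this equals the full width at half maximum (FWHM).

The decay matrix has the Gram representation

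$$
\Gamma_{jl}=\frac{(-1)^{j+l}}2\int_{-1}^1e^{i\pi(x_j-x_l)u}\,du .\tag{3}
$$

It is therefore positive definite, and the total photon flux is $\frac12\int I(u)\,du\le R$.

The steady state is unique. Indeed, the support of any stationary state is invariant under every $\sigma_j$, so it contains the ground state $|\mathrm{GS}\rangle$. Two different stationary states would yield two with orthogonal supports. By uniqueness, the steady state is a direct sum of blocks $\varrho_n$ with $n$ excitations.

By Eq. (2), $\Gamma=1-A$, where $A$ is irreducible and has nonnegative entries. The Perron-Frobenius theorem gives a simple lowest eigenvalue $\gamma$ of $\Gamma$, with a positive, mirror-symmetric unit eigenvector $\psi$. It also gives $\|\Gamma\|\le2$.

Let $A_B$ be $A$ with emitter $0$ removed. Hilbert's inequality states that the matrix $1/(r+s-1)$ has norm $\pi$, so $\|A_B\|\le\sin2\pi\delta$. Eigenvalue interlacing then gives a gap that does not depend on $N$:

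$$
\Gamma\ge\kappa:=1-\sin2\pi\delta\quad\text{on the orthogonal complement of }\psi.\tag{4}
$$

Following Ref. [8], we choose

$$
\Delta_j=-\frac1{\psi_j}\sum_{l\ne j}\Omega_{jl}\psi_l ,\tag{5}
$$

so that $\Omega\psi=0$. Both $\psi$ and its orthogonal complement are now invariant under $h$.

We denote the projector on that complement by $\Pi$ and set $\varrho_\perp=\Pi\varrho_1\Pi$. The populations of the ground state, the dark mode and the other single-excitation states are $P_0$, $P_\psi=\langle\psi|\varrho_1|\psi\rangle$ and $P_\perp=\operatorname{tr}\varrho_\perp$. The letters $c,C$ denote positive constants that do not depend on $N$ or $R$.

## III. Single-photon emission

Consider first $\delta=1/2$. The unpumped emitters form a regular half-wavelength lattice, and the pumped emitter sits midway between two lattice sites. We superpose the two axial beams on a balanced beam splitter, with equal path lengths from emitter $0$. We call the symmetric output the *port*.

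**Result 1.** For $\delta=1/2$, the light in the port has $g^{(2)}(0)=0$. This holds for every $N$, every $R$, and arbitrary detunings.

The port field is

$$
\frac{E(1)+E(-1)}{\sqrt2}=\sqrt2\sum_j(-1)^j\cos(\pi x_j)\,\sigma_j=\sqrt2\,\sigma_0,\tag{6}
$$

because every other $x_j$ is a half-integer. Result 1 follows from $\sigma_0^2=0$.

The unpumped emitters are thus invisible in the port, although they control the population and the lifetime of emitter $0$. With the reference emitter observed through the same optics, the gain in the port is $\langle n_0\rangle/I_0$. Mirror symmetry and the parallelogram identity give $I(\pm1)\ge\langle n_0\rangle$, so each axial beam has at least this gain as well.

## IV. Far-field intensity

For $\delta=1/2$ we have $A_B=0$ and $\kappa=1$. The only nonzero entries of $A$ are $A_{0,\pm r}=A_{\pm r,0}=1/(\pi\xi_r)$. Hence

$$
\psi_0=\frac1{\sqrt2},\qquad \psi_{\pm r}=\frac1{\sqrt2\,(1-\gamma)\pi\xi_r},\qquad (1-\gamma)^2=\frac8{\pi^2}\sum_{r=1}^K\frac1{(2r-1)^2}.\tag{7}
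$$

For long chains, $\gamma\simeq2/(\pi^2N)$.

**Result 2.** For $\delta=1/2$, the detunings (5), and all $N\ge3$ and $R$,

$$
\frac{\langle n_0\rangle}{I_0}\ \ge\ \frac{1+R}{2+R}\left(1+\frac1{2\gamma+2.21R}\right).\tag{8}
$$

If $\gamma+R$ is below a fixed constant, the linewidth in the port obeys $\Delta\omega\le C(\gamma+R)$. In the limit $R\to0$,

$$
\mathrm{FWHM}\le\gamma\sqrt{\frac2{(1-\sqrt2\gamma)^2}-1}.\tag{9}
$$

To derive Eq. (8), note that $\Omega_{0l}=0$ for $l\neq0$. Let $(M_1)_{jl}=\langle\sigma_l^\dagger\sigma_j\rangle$. The balance equations for $n_0$ and $\mathcal N$, both special cases of Eq. (A1), read

$$
\langle n_0\rangle-\operatorname{Re}(AM_1)_{00}=R\langle1-n_0\rangle=\langle\mathcal N\rangle-2\operatorname{Re}(AM_1)_{00}.
$$

Eliminating the coherence gives an exact relation, valid for any detunings:

$$
\langle n_0\rangle=\frac{\langle\mathcal N\rangle+R}{2+R}\ \ge\ \frac{1-P_0+R}{2+R}.\tag{10}
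$$

Next we take the expectation value of the single-excitation equation (A3) in $\psi$. Dropping the nonnegative feeding from two excitations leaves

$$
\gamma P_\psi\ge\tfrac12RP_0-R\operatorname{Re}\langle y|\varrho_1|\psi\rangle,\qquad |y\rangle=|\psi\rangle-\psi_0|0\rangle .\tag{11}
$$

Since $\|y\|^2=\langle\psi|y\rangle=1/2$, the Hermitian part of $|\psi\rangle\langle y|$ has largest eigenvalue $(1+\sqrt2)/4<0.604$. Thus

$$
\tfrac12RP_0\le(\gamma+0.604R)(1-P_0),
$$

which implies $1-P_0\ge R/(2\gamma+2.21R)$. Inserting this into Eq. (10) proves Eq. (8). The linewidth bounds are derived in Appendix B.

For $R\to0$, the lower bound on the gain grows as $\pi^2N/8$. The orders $N$ for the gain and $1/N$ for the linewidth persist for all $R=O(1/N)$. The table evaluates Eqs. (7)–(9). In every row, $g^{(2)}(0)=0$ in the port.

| $N$ | $\gamma$ | Gain, $R\to0$ | Gain, $R=0.1$ | FWHM, $R\to0$ |
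|---|---|---|---|---|
| 3 | 0.0997 | $\ge3.00$ | $\ge1.76$ | $\le0.131$ |
| 5 | 0.0510 | $\ge5.40$ | $\ge2.14$ | $\le0.059$ |
| 7 | 0.0341 | $\ge7.84$ | $\ge2.33$ | $\le0.038$ |
| 21 | 0.0102 | $\ge25.0$ | $\ge2.69$ | $\le0.011$ |

At $R=0.1$, one of the pump rates studied in Ref. [3], five emitters more than double the intensity. The largest gain reported there for six emitters is about 1.3. Our advantage requires weak pumping, and we claim no improvement in gain or linewidth for $R\gtrsim1$.

These scalings also hold for the perpendicular dipoles of Ref. [3]. Their decay matrix $\Gamma'$ is given by Eq. (3) with an extra weight $\frac34(1+u^2)$, so $\frac34\Gamma\le\Gamma'\le\frac32\Gamma$. Its lowest eigenvalue is at most $3\gamma/2$, and all others are at least $3/4$. Its lowest eigenvector satisfies $\|\Pi\psi'\|^2\le\langle\psi'|\Gamma|\psi'\rangle\le2\gamma$, so $|\psi_0'|\to1/\sqrt2$.

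We apply Eq. (5) to $\psi'$, omitting any emitter on which $\psi'$ vanishes. Equation (6) is unchanged. For small $\gamma+R$, Appendices A and B then give a gain of at least $c/(\gamma+R)$ and a linewidth of at most $C(\gamma+R)$.

## V. Single-beam emission

The exact zero in Result 1 needs two beams and on-axis detection. Both requirements can be dropped by choosing $\delta=3/8$, again at the magic angle.

**Result 3.** Take $\delta=3/8$ and the detunings (5). For all sufficiently large $N$, all $R\le N^{-1/2}$, and all directions with $1-|u|\le1/(16K)$,

$$
\frac{I(u)}{I_0}\ge cN,\qquad g^{(2)}(0)\le CN^{-1/4},\qquad \Delta\omega\le CN^{-1/2}.\tag{12}
$$

The bound on $g^{(2)}(0)$ also holds for coincidences between any two such directions.

Integrating the first inequality shows that each axial cone receives a fixed fraction of all emitted photons, although its opening angle shrinks as $N^{-1/2}$. At $R=N^{-1/2}$, the beam is brighter than that of a fully inverted isolated emitter by a factor of at least $cN^{1/2}$. Result 3 is asymptotic, and we have not evaluated its constants.

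The proof combines three estimates. First, the dark mode has a long tail whose contributions add in phase near the axis. Its field amplitude $f(u)=\langle\mathrm{GS}|E(u)|\psi\rangle$ and its decay rate satisfy (Appendix C)

$$
f(u)\ge cN^{1/4},\qquad\gamma\le CN^{-1/2}.\tag{13}
$$

Second, the pump fills this mode efficiently. Appendix A gives

$$
P_\psi\ge\frac{cR}{\gamma+R}\ge cRN^{1/2}.\tag{14}
$$

Third, all other excitations decay before they can spread enough to radiate a comparable beam. Let $S=|\mathrm{GS}\rangle\langle\psi|$ and $\|X\|_\varrho^2=\langle X^\dagger X\rangle$. Appendices D and E show that, for all $u,u'$,

$$
\|E(u)-f(u)S\|_\varrho^2\le CN^{5/8}R,\qquad \|E(u')E(u)\|_\varrho^2\le CN^{5/4}RP_\psi .\tag{15}
$$

Inside the cones, $\|fS\|_\varrho^2=f^2P_\psi\ge cNR$. The first bound in Eq. (15) is smaller than this by a factor $O(N^{-3/8})$. Therefore $I(u)\ge f^2P_\psi/2$ for large $N$, which proves the gain. Appendix B then gives the linewidth. Finally,

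$$
g^{(2)}(0)\le\frac{CN^{5/4}R}{f(u)^2f(u')^2P_\psi}\le CN^{5/4-1-1/2}=CN^{-1/4}.
$$

## VI. Disorder

We return to $\delta=1/2$ and add frequency errors $V=\operatorname{diag}(v_j)$ to $h$. Result 1 and Eq. (10) hold for errors of any size.

To bound the gain, put $v^2=\sum_j\psi_j^2v_j^2$. The right-hand side of Eq. (11) acquires the term $2\operatorname{Im}\langle\psi|V\Pi\varrho_1|\psi\rangle$. Equation (A4) gives $P_\perp\le RP_0$, so the modulus of this term is at most

$$
2v\sqrt{P_\perp P_\psi}\le\tfrac14RP_0+4v^2P_\psi .
$$

Repeating the steps after Eq. (11) yields

$$
\frac{\langle n_0\rangle}{I_0}\ge\frac{1+R}{2+R}\left(1+\frac1{4\gamma+16v^2+3.42R}\right).\tag{16}
$$

The right-hand side is convex in $v^2$. For random errors, the mean gain therefore obeys Eq. (16) with $v^2$ replaced by their common mean square. A gain of order $N$ survives frequency errors of order $N^{-1/2}$.

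Errors as large as $\Gamma_0$, considered in Ref. [3], leave the photon purity exact, but Eq. (16) then guarantees no enhancement. Position errors, dephasing and nonradiative loss are not covered by our bounds.

## VII. Experimental platforms

The smallest distance in our chains is $\lambda_0/4$, compared with $0.05\lambda_0$ in the deep topological regime of Ref. [3]. In exchange, the transition frequencies must be tuned individually. Optically trapped atoms with local light shifts are natural candidates, as are Stark-tuned solid-state emitters.

The required shifts are modest. For $N=5$ and $\delta=1/2$, the emitters sit at $0$, $\pm\lambda_0/4$ and $\pm3\lambda_0/4$. Equation (5) gives

$$
\Delta_0=0,\qquad\Delta_{\pm1}=-\frac{5\Gamma_0}{12\pi},\qquad\Delta_{\pm2}=\frac{7\Gamma_0}{12\pi}.
$$

Equation (1) neglects retardation, so it describes chains with $N\ll\omega_0/\Gamma_0$.

## VIII. Conclusion

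Within the free-space master equation, single-photon purity places no ceiling on the directional gain or the line narrowing of an incoherently pumped chain. With two-sided collection, the purity is exact and the enhancement grows linearly with $N$. In a single beam, gain, linewidth and purity all improve as powers of $N$. The protection comes from a gap in the decay rates, and no SSH edge state is needed. It remains open whether positioning alone, without detunings, can achieve the same scaling.

## Appendix A: Steady-state populations

**Moment equations.** Let $\mathcal L_0$ be the generator (1) without the pump. Its adjoint satisfies

$$
\mathcal L_0^\dagger\sigma_j=-i(1-2n_j)\sum_lh_{jl}\sigma_l .
$$

Lowering operators commute with each other. Hence $\mathcal L_0^\dagger$ obeys the product rule on $X=\sigma_i\sigma_j$, and on $X^\dagger X$ for $X=\sigma_j$ or $\sigma_i\sigma_j$. The terms containing $n_j$ then drop out because $\sigma_j^\dagger n_j=0$.

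Define the positive semidefinite pair matrix

$$
(M_2)_{ij,kl}=\langle\sigma_k^\dagger\sigma_l^\dagger\sigma_j\sigma_i\rangle .
$$

For a real diagonal weight $D$, let $T_D=i(Dh-h^\dagger D)$. For pairs, $D$ has entries $D_{ij}=D_{ji}$, and $h$ is replaced by $h\otimes1+1\otimes h$. Stationarity of the weighted populations gives the exact relations

$$
\operatorname{tr}(T_DM_1)=RD_0\langle1-n_0\rangle,\tag{A1}
$$

$$
\operatorname{tr}(T_DM_2)=2R\sum_{l\ne0}D_{0l}\langle(1-n_0)n_l\rangle .\tag{A2}
$$

The one- and zero-excitation blocks of Eq. (1) give

$$
i(h\varrho_1-\varrho_1h^\dagger)=\Xi:=RP_0|0\rangle\langle0|-\tfrac R2\{1-|0\rangle\langle0|,\varrho_1\}+J,\tag{A3}
$$

$$
\operatorname{tr}(\Gamma\varrho_1)=RP_0 .\tag{A4}
$$

Here $J=\sum_{jl}\Gamma_{jl}\sigma_l\varrho_2\sigma_j^\dagger\ge0$ is the feeding from two excitations.

**Bounds.** Assume $\Omega\psi=0$, that $\kappa$ and $|\psi_0|$ are bounded below, and that $\gamma+R$ is sufficiently small. We claim

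$$
P_\perp\le CR,\qquad\operatorname{tr}M_2\le CR\langle\mathcal N\rangle,\qquad P_\psi\ge\frac{cR}{\gamma+R},\qquad\langle\mathcal N\rangle\le CP_\psi .\tag{A5}
$$

The first bound follows from Eqs. (4) and (A4). For the second, Eq. (4) implies

$$
\Gamma\otimes1+1\otimes\Gamma\ge\kappa\big(1-|\psi\otimes\psi\rangle\langle\psi\otimes\psi|\big).
$$

A unit vector in the range of $M_2$ has no component with both excitations on site $0$. Its squared overlap with $\psi\otimes\psi$ is therefore at most $1-\psi_0^4$. Equation (A2) with $D=1$ now gives

$$
\kappa\psi_0^4\operatorname{tr}M_2\le2R\langle\mathcal N\rangle .
$$

This is the two-excitation blockade.

Since $\operatorname{tr}M_2=\langle\mathcal N(\mathcal N-1)\rangle$, we have $\langle\mathcal N\rangle\le\operatorname{tr}\varrho_1+\operatorname{tr}M_2$. For small $R$, it follows that $\langle\mathcal N\rangle\le2\operatorname{tr}\varrho_1$. The probability of two or more excitations is then $O(R)$.

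Consequently $P_0=1-P_\psi-O(R)$ and $\operatorname{tr}\varrho_1=P_\psi+O(R)$. Equation (A3) gives

$$
\gamma P_\psi\ge R\psi_0^2P_0-R\operatorname{tr}\varrho_1 ,
$$

and hence $(\gamma+2R)P_\psi\ge R(\psi_0^2-CR)$. This is the third bound. It implies $R\le CP_\psi$, from which the fourth follows.

## Appendix B: Power spectrum

**Finite pump.** Let $\mathcal L$ be the full generator. The regression theorem gives

$$
\langle S^\dagger(0)S(\tau)\rangle=\operatorname{tr}\big[Se^{\mathcal L\tau}\big(\varrho_1|\psi\rangle\langle\mathrm{GS}|\big)\big].
$$

Replacing $\mathcal L$ by $\mathcal L_0$ gives exactly $P_\psi e^{-\gamma\tau/2}$. Both semigroups contract the trace norm, and $\mathcal L-\mathcal L_0$ has norm at most $2R$. By Duhamel's formula, the replacement makes an error of at most $2R\tau\operatorname{tr}\varrho_1\le CR\tau P_\psi$.

Suppose that a detected field $E$ satisfies

$$
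\|E-fS\|_\varrho\le\eta\|fS\|_\varrho
$$

with small $\eta$. Stationarity and the Kadison-Schwarz inequality give $|\langle X^\dagger(0)X'(\tau)\rangle|\le\|X\|_\varrho\|X'\|_\varrho$. The normalized correlation function of $E$ therefore obeys

$$
|1-g^{(1)}(\tau)|\le C(\gamma+R)\tau+C\eta .
$$

Let $m$ be the normalized spectral measure, with frequencies counted from $\omega_0$. Then

$$
m(|\omega|>\Lambda)\le2\int\frac{\omega^2\,dm}{\omega^2+\Lambda^2}=2\Lambda\int_0^\infty e^{-\Lambda\tau}\big[1-\operatorname{Re}g^{(1)}(\tau)\big]d\tau\le\frac{C(\gamma+R)}\Lambda+C\eta .
$$

Hence $\Delta\omega\le C(\gamma+R)$ once $\eta$ is below a fixed constant.

For the port, take $E=\sigma_0$ and $f=\psi_0$. Equation (A5) gives

$$
\|\sigma_0-\psi_0S\|_\varrho^2\le P_\perp+\operatorname{tr}M_2\le CR ,
$$

so $\eta^2\le C(\gamma+R)$. In particular, $\langle n_0\rangle\ge cP_\psi$. For Result 3, Eq. (15) gives $\eta^2\le CN^{-3/8}$.

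**Weak pump.** To first order in $R$,

$$
\varrho_1=R\int_0^\infty e^{-iht}|0\rangle\langle0|e^{ih^\dagger t}dt .
$$

For $\delta=1/2$, the port spectrum is then proportional to $|\mathcal G(\omega)|^2$, where

$$
\mathcal G(\omega)=\langle0|(ih-i\omega)^{-1}|0\rangle=\frac1{\gamma-2i\omega}+\mathcal G_\perp(\omega).
$$

On the range of $\Pi$, the Hermitian part of $ih$ is at least $1/2$. Together with $\|\Pi|0\rangle\|^2=1/2$, this gives $|\mathcal G_\perp|\le1$ and $\operatorname{Re}\mathcal G_\perp\ge0$.

The peak of $|\mathcal G|^2$ is thus at least $\gamma^{-2}$. Every frequency above half maximum satisfies

$$
(\gamma^2+4\omega^2)^{-1/2}+1\ge\frac1{\sqrt2\gamma},
$$

which is Eq. (9).

## Appendix C: The dark mode for $\delta=3/8$

**Infinite chain.** We use a canonical product of the type introduced by Levinson [10],

$$
F(z)=\frac z{(z-\delta)!\,(-z-\delta)!}.
$$

It is odd and has simple zeros exactly at the positions $x_j$. On the circles $|z|=n+\frac12-\delta$, the reflection and Stirling formulas give $|F(z)|\ge c|z|^{2\delta}e^{\pi|\operatorname{Im}z|}$.

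The integral of $\sin[\pi(z-x_j)]/[(z-x_j)F(z)]$ over these circles therefore tends to zero. By the residue theorem and Eq. (3), the sequence $p_l=(-1)^lF'(0)/F'(x_l)$ solves $Ap=p$ on the infinite chain. Explicitly,

$$
p_0=1,\qquad p_{\pm r}=\frac{(r-2\delta)!}{[(-\delta)!]^2\,\xi_r\,(r-1)!},
$$

so $cr^{-3/4}\le p_{\pm r}\le Cr^{-3/4}$.

**Decay rate.** Restrict $p$ to $|j|\le K$. Then $\Gamma p=t$, where

$$
0\le t_j=\sum_{|l|>K}A_{jl}p_l\le CK^{-3/4},
$$

because $A_{jl}\le C/|l|$. The variational principle gives

$$
\gamma\le\frac{\langle p|t\rangle}{\|p\|^2}\le CK^{1/4}K^{-3/4}=CK^{-1/2}.
$$

**Field amplitude.** Let a subscript $B$ denote the unpumped sites, and put $a_l=A_{l0}$. The eigenvalue equation gives

$$
\psi_B=\psi_0(1-\gamma-A_B)^{-1}a .
$$

For large $K$ this inverse has norm at most $2/\kappa$. Since $\|a\|\le1$, normalization forces $\psi_0\ge c$.

Comparing Neumann series and using $(1-A_B)p_B=a+t_B$, we obtain the entrywise bound

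$$
\psi_B\ge\psi_0(1-A_B)^{-1}a=\psi_0\big[p_B-(1-A_B)^{-1}t_B\big].
$$

The subtracted vector has Euclidean norm at most $CK^{-1/4}$. Summing over $r\le\epsilon K$ and applying the Cauchy-Schwarz inequality gives

$$
\sum_{r\le\epsilon K}\psi_r\ge\psi_0\big(c\,\epsilon^{1/4}-C\epsilon^{1/2}\big)K^{1/4}.
$$

For a small fixed $\epsilon$, this shows $\sum_r\psi_r\ge cK^{1/4}$. Finally,

$$
f(u)=\psi_0+2\sum_{r=1}^K\psi_r\cos\big[\pi\delta+\pi\xi_r(1-|u|)\big].
$$

Inside the cones, each cosine is at least $\cos(7\pi/16)>0$. This proves Eq. (13).

## Appendix D: A weighted decay inequality

Take $\delta=\alpha=3/8$. Let $W$ be diagonal, with $w_0=1$ and $w_{\pm r}=\xi_r^\alpha$. We prove that, for all $N$ and all detunings,

$$
T_W\ge0.02\,W-C.\tag{D1}
$$

The detunings cancel in $T_W$. It therefore suffices to treat the infinite matrix $B=W^{-1/2}T_WW^{-1/2}$, of which each finite chain is a principal submatrix.

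The diagonal of $B$ equals one. The row and column of site $0$ are $O(r^{\alpha/2-1})$, so they form a bounded operator of finite rank.

On the remaining sites, separate mirror-even ($+$) and mirror-odd ($-$) vectors. By Eq. (2), the entries for $r\ne s$ are $(\xi_r\xi_s)^{-1/2}k_\pm(\ln(\xi_r/\xi_s))$, where

$$
k_\pm(t)=-\frac i{2\pi}\left[\frac{\sinh(\alpha t/2)}{\sinh(|t|/2)}\pm\frac{\sinh(\alpha t/2-3\pi i/4)}{\cosh(t/2)}\right].
$$

The diagonal entries in each sector are $1+O(1/r)$.

**Continuum operator.** Consider the identity plus the kernel $(xy)^{-1/2}k_\pm(\ln(x/y))$ on $L^2(0,\infty)$. In the variable $\ln x$, this is a convolution with Fourier symbol

$$
b_\pm(\nu)=1-X\pm\frac{Y-Z}{\sqrt2}.
$$

Here

$$
X=\frac1\pi\int_0^\infty\sin(\nu t)\frac{\sinh(\alpha t/2)}{\sinh(t/2)}dt,\qquad Y=\frac1\pi\int_0^\infty\sin(\nu t)\frac{\sinh(\alpha t/2)}{\cosh(t/2)}dt,
$$

$$
Z=\frac1\pi\int_0^\infty\cos(\nu t)\frac{\cosh(\alpha t/2)}{\cosh(t/2)}dt=\operatorname{Re}\sec\Big(\frac{\pi\alpha}2+i\pi\nu\Big).
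$$

The last expression gives

$$
0<\frac Z{\sqrt2}\le\frac{0.851}{\cosh\pi\nu}\le\frac{0.851}{1+4.9\nu^2}.
$$

The functions $X$ and $Y$ are odd, so take $\nu\ge0$. Put $\beta=(1-\alpha)/2=5/16$ and $L(z)=\nu/(\nu^2+z^2)$. Expanding the denominators in geometric series gives

$$
\pi X=\sum_{n\ge0}d_n,\qquad\pi Y=\sum_{n\ge0}(-1)^nd_n,\qquad d_n=L(n+\beta)-L(n+1-\beta)\ge0 .
$$

The first term and the telescoping remainder obey

$$
d_0=\frac{\alpha\nu}{(\nu^2+\beta^2)(\nu^2+(1-\beta)^2)}\le\min(8.13\nu,\,1.27),
$$

$$
\sum_{n\ge1}d_n\le L(1+\beta)\le\min(0.581\nu,\,0.381).
$$

For all real $\nu$, it follows that

$$
|X|+\frac{|Y|}{\sqrt2}\le0.9,\qquad\Big|X-\frac Y{\sqrt2}\Big|\le\min(1.08|\nu|,\,0.33).
$$

The first bound gives $b_-\ge0.1$. For $|\nu|\ge1/3$, the second gives $b_+\ge0.1$. For $|\nu|\le1/3$,

$$
(1-1.08|\nu|)(1+4.9\nu^2)\ge1-1.08|\nu|+3.1\nu^2\ge0.905,
$$

so $b_+\ge(0.905-0.851)/1.55>0.03$. Both continuum operators are therefore bounded below by $0.03$.

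**Return to the lattice.** Compress the continuum operators to functions that are constant on each interval $(r-1,r]$. This preserves the lower bound.

For $x>y$, the kernel is $O(x^{\alpha/2-1}y^{-\alpha/2})$ and its gradient is $O(x^{\alpha/2-1}y^{-\alpha/2-1})$. The compressed entries thus differ from the lattice entries by $O(r^{\alpha/2-1}s^{-\alpha/2-1})$ for $r>s$. For $s=1$, this follows by integrating the kernel bound directly. On the diagonal, the difference is $O(1/r)$.

These differences are square summable. Hence $B\ge0.03+\mathcal K$ for a compact self-adjoint operator $\mathcal K$.

Choose a projector $P$ on finitely many sites such that $\|\mathcal K-P\mathcal KP\|\le0.01$. Then $B\ge0.02-\|\mathcal K\|P$. Multiplying by $W^{1/2}$ on both sides proves Eq. (D1).

## Appendix E: Far-field correlations

We prove Eq. (15), using Eqs. (A5) and (D1) throughout. Let $Q=\sum_jw_jn_j$. Equation (A1) with $D=W$ gives

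$$
\langle Q\rangle\le C(\langle\mathcal N\rangle+R)\le CP_\psi .
$$

For pairs, $W\otimes\Gamma\ge0$ and Eq. (D1) imply

$$
T_{W\otimes1+1\otimes W}\ge0.02\,(W\otimes1+1\otimes W)-2C,
$$

$$
T_{W\otimes W}\ge0.04\,W\otimes W-C(W\otimes1+1\otimes W).
$$

Insert these successively into Eq. (A2). In each case the pump term is at most $CR\langle Q\rangle$, so

$$
\operatorname{tr}[(W\otimes1)M_2]\le CRP_\psi,\qquad\operatorname{tr}[(W\otimes W)M_2]\le CRP_\psi .\tag{E1}
$$

The coefficients of $E(u)$ have modulus one, and $\sum_jw_j^{-1}\le CN^{5/8}$. The Cauchy-Schwarz inequality therefore gives

$$
\|E(u')E(u)\|_\varrho^2\le CN^{5/4}\operatorname{tr}[(W\otimes W)M_2].
$$

With Eq. (E1), this is the second bound in Eq. (15).

For the first bound, note that $E-fS$ equals $E\Pi$ on one excitation and $E$ on two or more. Since $E^\dagger E\le CN^{5/8}Q$,

$$
\|E-fS\|_\varrho^2\le CN^{5/8}\Big(\operatorname{tr}(W\varrho_\perp)+\operatorname{tr}[(W\otimes1)M_2]\Big).\tag{E2}
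$$

It remains to show that $\operatorname{tr}(W\varrho_\perp)\le CR$.

The identity $\langle\psi|T_W|\psi\rangle=\gamma\langle\psi|W|\psi\rangle$ and Eq. (D1) give $\langle\psi|W|\psi\rangle\le C$ once $\gamma\le0.01$. Hence $W':=\Pi W\Pi\le CW$. Because $\Pi$ commutes with $h$, projecting Eq. (A3) yields

$$
0.02\operatorname{tr}(W\varrho_\perp)\le CP_\perp+\operatorname{tr}(W'\Xi),
$$

where

$$
\operatorname{tr}(W'\Xi)=RP_0W'_{00}-R\operatorname{tr}(W'\varrho_1)+R\operatorname{Re}\langle0|W'\varrho_1|0\rangle+\operatorname{tr}(W'J).
$$

The first term is $O(R)$, and the second is nonpositive. The third is at most $CR\langle Q\rangle^{1/2}=O(R)$ by the Cauchy-Schwarz inequality. For the fourth, the definition of $J$ and Eq. (E1) give

$$
\operatorname{tr}(W'J)\le C\operatorname{tr}[(W\otimes\Gamma)M_2]\le CR .
$$

Since $P_\perp\le CR$, we obtain $\operatorname{tr}(W\varrho_\perp)\le CR$. Equation (E2) now completes the proof of Eq. (15), and hence of Result 3.
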